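\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathcal{N}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Fin}{\operatorname{Fin}}
\newcommand{\Count}{\mathit{Count}}
\newcommand{\problembox}[2]{\par\medskip\noindent
\fbox{\parbox{0.96\textwidth}{\emph{#1}\\
\textbf{Input:} A broadcast network $\N$ and a set $F$ of final states.\\
\textbf{Question:} #2}}\par\medskip}

\begin{document}

\title{Liveness in Broadcast Networks: Near-Linear Time, Exact Cutoff, and Pushdown Clients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
\emph{Liveness Verification} asks whether a network of identical clients, communicating by broadcasts that may be ignored, has an infinite computation in which some client is in a final state infinitely often. Chini, Meyer, and Saivasan proved the problem $\Ptime$-complete for finite-state clients. We strengthen their theorem in three ways. First, we solve instances of size $m$ in expected time $\bigO(m\log^4 m)$ and in deterministic time $m^{1+o(1)}$, also under fairness. Second, we determine the exact cutoff: for clients with $n\geq4$ states, $3n-6$ clients always suffice for a live computation, and sometimes that many are necessary.

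Third, we show that the problem remains $\Ptime$-complete for pushdown clients. This result cannot be extended along the pushdown hierarchy. For clients of order two, liveness is undecidable although coverability is decidable.
\end{abstract}

\section{Introduction}

Parameterized verification aims to establish a property of a protocol for all numbers of participants at once. Broadcast networks~\cite{DSZ10} are among the few models for which this is tractable. All participants, called clients, run the same automaton. In each step one client sends a message, and an arbitrary set of other clients receives it.

Coverability, the question whether some client can reach a given state, is $\Ptime$-complete~\cite{DSTZ12}. Chini, Meyer, and Saivasan~\cite{CMS19} proved the same for liveness and for fair liveness. Their result leaves room in three respects. For a client with states $Q$ and transitions $\delta$, the estimates in their proofs add up to a running time of $\bigO(|Q|^4|\delta|^2)$. The computation that they construct involves exponentially many clients. Finally, their argument starts from a repeating configuration, and so requires finite-state clients.

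We address all three points. Let $n$ be the number of client states and $m$ the size of the input.
\begin{enumerate}
\item Liveness and fair liveness can be decided in expected time $\bigO(m\log^4m)$ and in deterministic time $m^{1+o(1)}$ (Theorems~\ref{thm:time} and~\ref{thm:fair}). The first bound is within a polylogarithmic factor of the time needed to read the input.
\item For $n\geq4$, the number of clients needed for a live computation is exactly $3n-6$ in the worst case (Theorem~\ref{thm:cutoff}).
\item Both problems are $\Ptime$-complete for pushdown clients (Theorem~\ref{thm:pushdown}) and undecidable for pushdown clients of order two (Theorem~\ref{thm:ordertwo}).
\end{enumerate}
We leave open whether strictly linear time is possible. For fair liveness, we determine the cutoff only up to an additive constant: it lies between $3n-6$ and $3n-1$.

The upper bounds share one construction. A client that has sent a message must be brought back to where it can send it again, and the way back requires further messages. We show that the receive transitions needed for all these returns can be chosen to form a forest, so there are fewer than $n$ of them. We also show that a whole team of clients can return along an acyclic flow, which needs just one send for each edge of the forest. Two teams can therefore take turns, one sending while the other returns.

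\subsubsection*{Related Work}
The closest work is~\cite{CMS19}. In a companion paper~\cite{CMS19b}, the same authors detect cycles in leader-contributor systems by a fixed point that alternates between strongly connected components and the values written in them. Our stable sets are the broadcast counterpart of that idea. Chatterjee, Dvo\v{r}\'ak, Henzinger, and Svozil~\cite{CDHS19} evaluate a similar fixed point, for Streett objectives, using decremental strong connectivity and a smaller-half argument. We follow their approach and use the data structures of~\cite{BPW19,BCK24} as black boxes.

Bertrand, Bouyer, and Majumdar~\cite{BBM21} proved a linear cutoff for coverability. Lemma~\ref{lem:prefix} is a variant of their argument and of the copycat principle of~\cite{DSTZ12}. These arguments use up senders, and so do not bound the number of clients in an infinite computation.

Coverability for broadcast networks of pushdown clients was shown decidable by Balasubramanian~\cite{Bal21}. For pushdown leader-contributor systems, liveness is decidable but $\mathsf{PSPACE}$-hard~\cite{DEGM15,FMW17}, and safety remains decidable at higher orders~\cite{LMW15}. A split between safety and fair termination at order two is known for the different model of asynchronous programs~\cite{MTZ21}.

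\section{Broadcast Networks}

We use the model of~\cite{CMS19}. A \emph{broadcast network} $\N=(D,P)$ has a finite set $D$ of messages and a finite automaton $P=(Q,I,\delta)$ with initial states $I\neq\emptyset$. Each transition is a \emph{send} $q\xrightarrow{!a}q'$ or a \emph{receive} $q\xrightarrow{?a}q'$, where $a\in D$. We put $n=|Q|$ and $m=|Q|+|D|+|\delta|$.

A \emph{configuration} assigns a state to each of finitely many clients. In a step $c\to c'$, one client takes a send of some message $a$, and each other client either takes a receive of $a$ or stays idle. A \emph{computation} is a sequence of consecutive steps. It is \emph{initialized} if all clients start in $I$, and its configurations are then \emph{reachable}. For an infinite computation $\pi$, let $\Inf(\pi)$ be the set of clients that take infinitely many transitions, and let $T(\pi)$ be the set of transitions taken infinitely often. Given $F\subseteq Q$, let $\Fin(\pi)$ be the set of clients that are in $F$ in infinitely many configurations of $\pi$.

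When identities do not matter, we treat configurations as multisets of states, with sum $c+d$ and size $|c|$. Idle clients can be added to any computation.

We view a set $T\subseteq\delta$ as a directed multigraph with vertex set $Q$. Its strongly connected components (SCCs) thus partition $Q$. The plain word \emph{component} is reserved for an SCC that contains a transition of $T$, possibly a loop. We call $T$ a \emph{forest} if the underlying undirected multigraph has no cycle.

\section{Liveness}\label{sec:liveness}

An initialized infinite computation $\pi$ is \emph{live} if $\Fin(\pi)\neq\emptyset$.

\problembox{Liveness Verification}{Does $\N$ have a live computation?}

\begin{theorem}\label{thm:time}
Liveness Verification can be solved in expected time $\bigO(m\log^4m)$ and in deterministic time $m^{1+o(1)}$.
\end{theorem}

We first deal with the finite prefix of a computation, using the saturation of~\cite{DSTZ12}. Start with $X=I$, and add a new state $q$ whenever
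\begin{enumerate}
\item[(1)] there is a send $p\xrightarrow{!a}q$ with $p\in X$, or
\item[(2)] there are a receive $p\xrightarrow{?a}q$ and a send $s\xrightarrow{!a}s'$ with $p,s\in X$.
\end{enumerate}
A worklist that marks states and available messages computes the final set $X$ in time $\bigO(m)$. Initialized computations never leave $X$, so we may restrict $P$ and $F$ to it. The network is \emph{trim} if $X=Q$. In a trim network, any configuration can be set up at the price of a few leftover clients.

\begin{lemma}\label{lem:prefix}
A trim network has a configuration $w$ with $|w|\leq n-1$ such that $c+w$ is reachable for every configuration $c$. If $n\geq2$ and no send is a loop, we can achieve $|w|\leq n-2$.
\end{lemma}
\begin{proof}
Along the saturation, we maintain $w$ such that $c+w$ is reachable for all $c$ over $X$. Initially $w$ is empty. Suppose $q$ is added, let $c$ be a configuration over $X\cup\{q\}$, and obtain $c'$ from it by replacing each $q$ with $p$. For Rule~(1), we reach $c'+w$ and let the replaced clients send, without receivers. For Rule~(2), we reach $c'+s+w$. The extra client sends $a$, and all replaced clients receive it. So we can continue with $w+s'$.

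The size of $w$ is the number of applications of Rule~(2), which is at most $n-|I|$. For the second claim we may thus assume $I=\{q_0\}$. Since $n\geq2$, some rule applies, so a send starts in $q_0$. It is not a loop, and we can begin with Rule~(1).
\qed
\end{proof}

We turn to the infinite part. A set $T\subseteq\delta$ is \emph{stable} if each of its transitions lies on a cycle of $T$, and each message received in $T$ is also sent in $T$. Unions of stable sets are stable. Hence there is a greatest stable set, the \emph{core}.

\begin{lemma}\label{lem:necessary}
For every infinite computation $\pi$, the set $T(\pi)$ is non-empty and stable. Each client in $\Inf(\pi)$ eventually stays in one component of $T(\pi)$, and each component has such a client.
\end{lemma}
\begin{proof}
From some point on, only transitions of $T(\pi)$ are taken. Each $t\in T(\pi)$ is taken infinitely often by a single client, as there are finitely many clients. Between two late occurrences of $t$, this client traces a closed walk in $T(\pi)$. This gives the claims on cycles and components. A message received infinitely often is sent infinitely often, and hence is sent in $T(\pi)$.
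\qed
\end{proof}

For the converse, fix a non-empty stable set $T$, and let $S\neq\emptyset$ be its set of sends. For each receive $e\in T$, fix a send $\sigma(e)\in S$ of the same message. A set $R\subseteq T\setminus S$ is \emph{closed} if $\sigma(e)$ lies on a cycle of $S\cup R$ for every $e\in R$. The next lemma provides a small closed set.

\begin{lemma}\label{lem:forest}
There is a forest $R\subseteq T\setminus S$ such that every transition of $S\cup R$ lies on a cycle of $S\cup R$.
\end{lemma}
\begin{proof}
Start with $R=\emptyset$. We maintain that $R$ is a forest whose trees each lie within an SCC of $S\cup R$. Suppose a send $t\in S$ from $p$ to $q$ lies on no cycle of $S\cup R$. By stability, $T$ has a path from $q$ to $p$. Contract the SCCs of $S\cup R$ in the graph $T$, choose a simple path from the SCC of $q$ to that of $p$, and add its receives to $R$.

An undirected cycle in the new set $R$ would use a new edge. Under the contraction, the old edges disappear, and the cycle would become a non-empty closed trail within a simple path. So $R$ is still a forest. Together with $t$, the path merges all SCCs that it visits. This restores the invariant and decreases the number of SCCs, so the process terminates.
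\qed
\end{proof}

For $R\subseteq T\setminus S$, let the configuration $x_R$ have, for each $e\in R$, one client in the source of $\sigma(e)$. Define $y_R$ in the same way from the targets. The team $x_R$ can supply each receive of $R$ once, in any order. This is enough to put a second team in its place.

\begin{lemma}\label{lem:round}
Let $z$ be a configuration with as many clients as $x_R$ in each SCC of $S\cup R$. There is a computation $x_R+z\to^*y_R+x_R$ that uses only transitions of $S\cup R$ and takes $\sigma(e)$ for every $e\in R$.
\end{lemma}
\begin{proof}
Match the clients of $z$ with those of $x_R$ within each SCC, and connect matched states by paths. Counting transitions gives a flow $\phi:S\cup R\to\mathbb N$ with
\begin{equation}\label{eq:flow}
z(q)+\sum_{t\text{ enters }q}\phi(t)\;=\;x_R(q)+\sum_{t\text{ leaves }q}\phi(t)
\qquad\text{for all }q\in Q.
\end{equation}
Decreasing $\phi$ by one along a cycle preserves~\eqref{eq:flow}. We may therefore assume that the support of $\phi$ is acyclic.

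Call $x_R$ the first team and $z$ the second. Process the states in a topological order of the support. When it is the turn of $q$, all flow into $q$ has been moved. By~\eqref{eq:flow}, the second team has enough clients in $q$ to assign $\phi(t)$ of them to each transition $t$ leaving $q$. Those assigned to a send take it one after another, without receivers. For each $e\in R$ leaving $q$, the first team's client for $e$ takes $\sigma(e)$, and the $\phi(e)\geq0$ assigned clients take $e$ in the same step.

Each client of the first team moves exactly once, so this team ends in $y_R$. By~\eqref{eq:flow}, the second team ends in $x_R$.
\qed
\end{proof}

If $R$ is closed, the lemma applies to $z=y_R$. We call the resulting computation from $x_R+y_R$ to itself a \emph{round}. Rounds can drive all of $T$. Say that a client \emph{tours} a component of $T$ if it takes each transition of $T$ in that component infinitely often.

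\begin{lemma}\label{lem:realize}
For every non-empty stable set $T$, some configuration with at most $2n$ clients has an infinite computation in which every client tours a component of $T$ and every component is toured.
\end{lemma}
\begin{proof}
Take $R$ from Lemma~\ref{lem:forest}, and let $k$ be the number of SCCs of $S\cup R$. Then $R$ is closed and $|R|\leq n-k$. Obtain $c$ from $x_R+y_R$ by adding one client, a \emph{supplier}, to each SCC of $S\cup R$ that contains a send.

A supplier can follow any walk in $S\cup R$. It takes sends on its own, and it takes $e\in R$ by listening to $\sigma(e)$ during a round. Let each supplier follow a closed walk through all sends of its SCC. We get a computation $\gamma:c\to^+c$ over $T$ that takes every send of $T$. It permutes the positions of the clients. Replacing $\gamma$ by a power, we may assume that each client returns to its own state.

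Now add one more client, a \emph{visitor}, to each component of $T$. There are at most $k$ components, so we have at most $2(n-k)+2k=2n$ clients. All of them lie in components of $T$. A visitor can follow any walk in $T$, since it can take any receive of $T$ during an execution of $\gamma$.

Go through the clients in cyclic order, forever. If the current client $i$ is not the visitor of its component, the visitor walks to the state of $i$ and the two exchange roles. Then $i$, now a visitor, walks through all transitions of its component.
\qed
\end{proof}

\begin{lemma}\label{lem:char}
A trim network has a live computation if and only if both $F$ and the core are non-empty.
\end{lemma}
\begin{proof}
Necessity follows from Lemma~\ref{lem:necessary}. Conversely, apply Lemma~\ref{lem:realize} to the core, add an idle client in a final state, and obtain a prefix from Lemma~\ref{lem:prefix}.
\qed
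\end{proof}

It remains to compute the core. We rely on the following data structures.

\begin{theorem}[\cite{BPW19,BCK24}]\label{thm:scc}
The SCCs of a directed graph of size $m$ can be maintained under edge deletions, with constant-time queries whether two vertices share an SCC, in total expected time $\bigO(m\log^4m)$ or in total deterministic time $m^{1+o(1)}$. Deletions may depend on the answers to earlier queries.
\end{theorem}

\begin{lemma}\label{lem:core}
The core can be computed with one such data structure and $\bigO(m\log m)$ further operations and queries.
\end{lemma}
\begin{proof}
Start from $T=\delta$. We delete transitions that lie on no cycle of $T$, and receives whose message has no send in $T$. These deletions never affect the core. When none is possible, $T$ is stable and hence equals the core. The data structure holds the underlying simple graph, and an edge is deleted with the last transition that it represents.

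We keep the partition of $Q$ into SCCs explicitly and call its parts \emph{classes}. Initially we compute it in linear time and delete all transitions between classes. For each message we count the remaining sends. Once the count is zero, the receives of the message enter a worklist. As long as the worklist is non-empty, we remove an element. If it is still in $T$, we delete it and repair the partition as follows.

Let the deleted transition lead from $u$ to $v$ in class $B$. Set up a list $L$ with entries $u$ and $v$. The set $B$ will shrink, and entries outside $B$ are dropped when encountered. While $L$ has two entries $p,p'\in B$, query them. If they share an SCC, drop $p'$. Otherwise, explore the SCCs of $p$ and $p'$ by two searches in lockstep, using queries to decide which states to enter. Stop as soon as one search has completed its SCC $C$. Make $C$ a class, replace $B$ by $B\setminus C$, delete all transitions between $C$ and $B$, and append their endpoints in $B$ to $L$.

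The latter transitions lie on no cycle, so deleting them does not change the SCCs. Hence the following is invariant: if an SCC within $B$ contains an endpoint of a transition deleted in this repair, including the first one, then it has an entry in $L$. Suppose that $B$ consists of several SCCs, and order them topologically. No transition enters the first, and none leaves the last. Both are proper subsets of a formerly strongly connected class, so each has lost an incident transition, and each has an entry in $L$. Thus $B$ is an SCC when the loop ends.

For the cost, give each state the weight one plus its degree in the input. Let a search spend that many units of time on each state it enters. The class $C$ then has at most half the weight of the class from which it is split, and the split takes time linear in the weight of $C$. Each state belongs to such a set $C$ only $\bigO(\log m)$ times, so all splits cost $\bigO(m\log m)$. Each deleted transition creates at most two list entries, and the remaining work is $\bigO(m)$.
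\qed
\end{proof}

Trimming takes linear time. Theorem~\ref{thm:time} now follows from Lemmas~\ref{lem:char} and~\ref{lem:core} and Theorem~\ref{thm:scc}.

\section{Fair Liveness}\label{sec:fair}

Following~\cite{CMS19}, an initialized infinite computation $\pi$ is \emph{fair} if $\Inf(\pi)\subseteq\Fin(\pi)$. Liveness allows the client in $\Fin(\pi)$ to stop moving, so we also consider an intermediate requirement: $\pi$ is \emph{active} if $\Inf(\pi)\cap\Fin(\pi)\neq\emptyset$.

\problembox{Fair (Active) Liveness Verification}{Does $\N$ have a fair (an active) computation?}

\begin{theorem}\label{thm:fair}
Fair and Active Liveness Verification can be solved within the time bounds of Theorem~\ref{thm:time}.
\end{theorem}

Call a stable set \emph{good} if each of its components contains a final state.

\begin{lemma}\label{lem:fairchar}
A trim network has an active computation if and only if a component of the core contains a final state. It has a fair computation if and only if it has a non-empty good set. In both cases, $3n-1$ clients suffice.
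\end{lemma}
\begin{proof}
By Lemma~\ref{lem:necessary}, a client in $\Inf(\pi)\cap\Fin(\pi)$ eventually stays in a component of $T(\pi)$ that meets $F$. This component lies within a component of the core. If $\pi$ is fair, every component of $T(\pi)$ has such a client, so $T(\pi)$ is good.

Conversely, apply Lemma~\ref{lem:realize} to the core or to the good set, and obtain a prefix from Lemma~\ref{lem:prefix}. The at most $n-1$ leftover clients stay idle after the prefix and do not affect fairness.
\qed
\end{proof}

For active liveness, the theorem follows at once. For fair liveness, note that unions of good sets are good. To compute the greatest good set, we extend the algorithm of Lemma~\ref{lem:core} by a third rule: delete all transitions of a class without final states. No transition of a good set is ever deleted, and the remaining set is good. To implement the rule, we count the final states of each class and update the counts by scanning $C$ at each split. When an unmarked class has count zero, we mark it and put its transitions on the worklist. Marks are inherited at splits, so each state is handled in this way at most once. This proves Theorem~\ref{thm:fair}.

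\section{The Exact Cutoff}\label{sec:cutoff}

We now determine how many clients are needed to exhibit liveness.

\begin{theorem}\label{thm:cutoff}
Let $n\geq4$. If a broadcast network with $n$ states has a live computation, then it has one with $3n-6$ clients. There is a network with $n$ states that has a fair computation, but no initialized infinite computation with fewer than $3n-6$ clients.
\end{theorem}

Fair computations are active, and active ones are live. So the lower bound holds for all three problems. The upper bound follows from the next lemma, since trimming does not increase $n$ and idle clients can be added. The savings over Lemma~\ref{lem:fairchar} have two sources. Rounds alone keep the network running. Moreover, if the forest is almost spanning, the leftover clients of the prefix can often serve in the second team.

\begin{lemma}
A trim network with a live computation has one with at most $\max\{n+1,\,2n-2,\,3n-6\}$ clients.
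\end{lemma}
\begin{proof}
Fix $f\in F$, let $T$ be the core, and let $S$ be its set of sends. Suppose first that $P$ has a cycle of sends. One client on this cycle and one in $f$ suffice, and Lemma~\ref{lem:prefix} adds at most $n-1$ further clients.

From now on, assume that there is no such cycle. As $S\neq\emptyset$, we have $n\geq2$, and Lemma~\ref{lem:prefix} gives $w$ with $|w|\leq n-2$. The forest of Lemma~\ref{lem:forest} is closed and non-empty. Let $R$ be a minimal non-empty closed subset of it. Put $r=|R|\leq n-1$, and let $U$ be the set of states incident with $R$.

Repeating one round forever gives a computation $\pi$ from $x_R+y_R$ with $2r$ clients and $\sigma(R)\subseteq T(\pi)\subseteq S\cup R$. By Lemma~\ref{lem:necessary}, each transition of $T(\pi)$ lies on a cycle of $T(\pi)$, and such a cycle contains a receive. Hence $R\cap T(\pi)$ is non-empty and closed, and minimality yields $R\subseteq T(\pi)$. This has two consequences. Each state of $U$ is visited infinitely often by some client of $\pi$, and each tree of $R$ lies within an SCC of $S\cup R$. We distinguish three cases.

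(1) Let $r\leq n-3$. We reach $x_R+y_R+f+w$ and run $\pi$. This takes at most $2(n-3)+1+(n-2)=3n-7$ clients.

(2) Let $r=n-2$, and let $f$ belong to $U$ or occur in $w$. We reach $x_R+y_R+w$ and run $\pi$. The computation is live and has at most $2(n-2)+(n-2)=3n-6$ clients.

(3) Otherwise, either $r=n-1$ and $U=Q$, or $r=n-2$, $U=Q\setminus\{f\}$, and $f$ does not occur in $w$. In both situations, $R$ is a spanning tree of $U$ and all clients of $w$ lie in $U$. Let $C$ be the SCC of $S\cup R$ containing $U$. Each send in $\sigma(R)$ lies on a cycle through a transition of $R$, so $x_R$ lies in $C$.

Since $|w|\leq r$, we can choose a configuration $v$ of $r-|w|$ clients in $C$. We reach $x_R+v+w$, with one more client in $f$ if $f\notin U$. Lemma~\ref{lem:round} with $z=v+w$ leads to $x_R+y_R$, from where we run $\pi$. This takes $2n-2$ clients if $r=n-1$, and $2n-3$ clients if $r=n-2$.
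\qed
\end{proof}

For the lower bound, let $r=n-2$. The network $\N_r$ has states $q_0,\dots,q_r$ and a sink $q_\bot$, with $I=\{q_0\}$ and $F=\{q_r\}$. It has distinct messages $a_1,\dots,a_r$ and, for each $i\in[1..r]$, the transitions
\[
q_{i-1}\xrightarrow{?a_i}q_i,\qquad
q_r\xrightarrow{!a_i}q_0,\qquad
q_0\xrightarrow{!a_i}q_\bot .
\]
The network is trim, and the first two families form a good set. By Lemma~\ref{lem:fairchar} it has a fair computation. The following lemma completes the proof of Theorem~\ref{thm:cutoff}.

\begin{lemma}
Every initialized infinite computation of $\N_r$ has at least $3r$ clients.
\end{lemma}
\begin{proof}
Each client enters $q_\bot$ at most once, so eventually all sends start in $q_r$. The first client to reach $q_r$ has received $r$ messages, all sent from $q_0$. Hence at least $r$ clients end in $q_\bot$. We find $2r$ clients that do not.

Consider the infinite word of messages sent after the last move to $q_\bot$. An \emph{occurrence} is an increasing sequence of positions carrying $a_1,\dots,a_r$. A \emph{window} is an inclusion-minimal interval that contains an occurrence. If a client sends at two positions, there is an occurrence strictly between them. Some client sends infinitely often, so there are infinitely many windows. No window contains another, so they are ordered in the same way by their left and right ends. Let $[s_1,e_1]$ and $[s_2,e_2]$ be the first two.

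Choose an occurrence in each. If they shared a position, it would carry the same $a_i$ in both. The second occurrence up to this position, followed by the rest of the first, would be an occurrence within $[s_2,e_1]$. This contradicts the minimality of $[s_1,e_1]$. So the occurrences are disjoint, and $[s_1,e_2]$ has at least $2r$ positions.

The interval $[s_1+1,e_2-1]$ contains no window and hence no occurrence. Therefore the senders at the positions of $[s_1,e_2]$ are pairwise distinct. None of them ever enters $q_\bot$.
\qed
\end{proof}

\section{Liveness for Pushdown Clients}\label{sec:pushdown}

A \emph{pushdown client} has finitely many control states and a stack over a finite alphabet. A rule $(p,\gamma)\xrightarrow{\mathit{op}}(p',u)$ sends or receives a message, changes the control state from $p$ to $p'$, and replaces the top symbol $\gamma$ by the word $u$. Clients start in an initial control state with stack $\bot$, and $F$ is a set of control states. An internal move is modeled as the send of a message that nobody receives. Computations and the three liveness problems are defined as before.

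\subsubsection*{Order One}
Configurations no longer need to repeat, but the complexity does not change.

\begin{theorem}\label{thm:pushdown}
Liveness Verification, Active Liveness Verification, and Fair Liveness Verification are $\Ptime$-complete for pushdown clients.
\end{theorem}

Hardness is inherited from finite-state coverability~\cite{DSTZ12}: make the target the only final state and give it a loop that sends a fresh message. For membership, we use fixed points over sets of messages, each step of which asks about a single client.

A \emph{run} is a sequence of rules that one client can execute from an initial state, disregarding synchronization. It is \emph{accepting} if it visits $F$ infinitely often. An \emph{$A$-run} receives only messages from $A\subseteq D$. Let $A_0$ be the least fixed point of
\[
\alpha(A)=\{a\mid\text{some finite $A$-run sends }a\}.
\]
A \emph{$B$-limit run} is an infinite $A_0$-run that receives messages outside $B$ only finitely often. Let $B_0$ and $B_F$ be the greatest fixed points of the monotone maps
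\begin{align*}
\beta(B)&=\{a\mid\text{some $B$-limit run sends $a$ infinitely often}\},\\
\beta_F(B)&=\{a\mid\text{some accepting $B$-limit run sends $a$ infinitely often}\}.
\end{align*}

We use the following facts from~\cite{BEM97}. For a pushdown system, control-state reachability and the existence of an accepting run are decidable in polynomial time. If there is an accepting run, there is an ultimately periodic one. All conditions on runs above are recognized by finite or B\"uchi automata with a constant number of states, so the facts apply to them by a product construction. In particular, $A_0$, $B_0$, and $B_F$ can be computed with $\bigO(|D|^2)$ polynomial-time tests. Theorem~\ref{thm:pushdown} thus follows from the next lemma.

\begin{lemma}\label{lem:pushdown}
A network of pushdown clients has
\begin{enumerate}
\item[(1)] a live computation if and only if $B_0\neq\emptyset$ and some finite $A_0$-run ends in $F$,
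\item[(2)] an active computation if and only if there is an accepting $B_0$-limit run,
\item[(3)] a fair computation if and only if $B_F\neq\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\pi$ be an initialized infinite computation. By induction on its steps, all messages sent in $\pi$ belong to $A_0$, so all clients perform $A_0$-runs. Let $B\neq\emptyset$ be the set of messages sent infinitely often. The clients in $\Inf(\pi)$ perform $B$-limit runs, and each $a\in B$ is sent infinitely often by one of them. Hence $B\subseteq\beta(B)$, and so $B\subseteq B_0$. The runs of clients in $\Inf(\pi)\cap\Fin(\pi)$ are accepting. If $\pi$ is fair, we therefore also get $B\subseteq B_F$. This shows that all three conditions are necessary.

For sufficiency, we select finitely many runs. For each $a\in A_0$, take the least $j$ with $a\in\alpha^{j+1}(\emptyset)$, and select a finite $\alpha^j(\emptyset)$-run that sends $a$. Let $B=B_0$ in Cases (1) and (2), and $B=B_F$ in Case (3). For each $b\in B$, select an ultimately periodic $B$-limit run that sends $b$ infinitely often, and that is accepting in Case (3). In Case (1), add a finite $A_0$-run that ends in $F$. In Case (2), add an ultimately periodic accepting $B$-limit run.

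Turn each finite run into a path, and each ultimately periodic run into a path followed by a cycle. Let $P'$ be the finite-state client given by their disjoint union. The first state of each path is initial, and a state is final if it stands for a control state in $F$. A client of $P'$ can only follow one of the selected runs. So every initialized computation over $P'$ yields one of the pushdown network, with the same sets $\Inf$ and $\Fin$.

By induction on $j$, the saturation of Section~\ref{sec:liveness} traverses the paths selected for the messages of $A_0$. It then traverses all of $P'$, which is therefore trim. A message received on a cycle belongs to $B$ and is thus sent on a cycle. So the cycles form the core, and it is non-empty. In Case (1), $P'$ has a final state. In Case (2) some cycle has one, and in Case (3) every cycle has one. Lemmas~\ref{lem:char} and~\ref{lem:fairchar} give the desired computations.
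\qed
\end{proof}

\subsubsection*{Order Two}
A pushdown client of \emph{order two} has a stack of stacks. Besides rewriting the top symbol, a rule may duplicate or remove the topmost stack. Control-state reachability for one such client is decidable~\cite{Mas76}, so $A_0$ is still computable. The part of the above proof that concerns finite runs shows that a control state is coverable if and only if an $A_0$-run reaches it. Coverability is therefore decidable. Liveness behaves differently.

\begin{theorem}\label{thm:ordertwo}
All three liveness problems are undecidable for pushdown clients of order two, even if there are only two messages and all control states are final.
\end{theorem}

We reduce from the gap problem for probabilistic finite automata of Condon and Lipton~\cite{CL89}; see~\cite{MHC03,Rot24} for full proofs. The input is such an automaton, with rational probabilities and one initial state. It is promised that either some word is accepted with probability at least $2/3$, or all words are accepted with probability at most $1/3$. It is undecidable which alternative holds.

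The idea is to let a client send in proportion to the acceptance probability and receive in proportion to the rejection probability. In the second alternative, the ratio of sends to receives tends to zero, and no fixed number of clients can make up for this.

\begin{proof}
Let $M$ be a common denominator of the probabilities. We present the automaton by a map $\Delta:Z\times\Sigma\times[1..M]\to Z$ and an initial state $z_0$, where the third argument is drawn uniformly. For $u\in\Sigma^*$, let $g(u)$ and $h(u)$ be the numbers of sequences in $[1..M]^{|u|}$ that lead to acceptance and to rejection, respectively. In the first alternative, $g(u)\geq2h(u)$ for some $u$. In the second, $2g(u)\leq h(u)$ for all $u$.

The client uses a message $a$, and a second message for internal moves. It first sends $a$ once. Then it goes through phases $t=1,2,\dots$, each with three parts.
\begin{enumerate}
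\item[(i)] Guess $u_t\in\Sigma^*$ and extend the stack to $u_t\#u_{t-1}\#\cdots u_1\#\bot$, with the top on the left. Receive one $a$ for each symbol pushed, including $\#$.
\item[(ii)] Receive $a$ exactly $H_t=h(u_1)\cdots h(u_t)$ times.
\item[(iii)] Send $a$ exactly $G_t=g(u_1)\cdots g(u_t)$ times.
\end{enumerate}

Part (iii) is the call $\Count(z_0)$ of the following recursive procedure $\Count(z)$, which leaves the stack unchanged. If the top symbol is $\bot$, it sends $a$. If the top symbol is $\#$, it calls $\Count(z_0)$ on the rest of the stack if $z$ is accepting, and does nothing otherwise. If the top symbol is $b\in\Sigma$, it calls $\Count(\Delta(z,b,i))$ on the rest of the stack for each $i\in[1..M]$. By induction on the stack, the procedure terminates and sends $G_t$ messages.

A call is implemented by annotating the top symbol with the finite local data of the caller, duplicating the topmost stack, and popping one symbol from the copy. To return, the client removes the copy and then reads and erases the annotation. The outermost call does the same with a temporary marker symbol. Part (ii) is analogous, with rejecting states and receives. All control states are final, so each of the three problems asks for an initialized infinite computation.

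In the first alternative, fix $u$ with $g=g(u)\geq h=h(u)$. Note that $g\geq1$, and put $\ell=|u|+1$. Take two teams of $\ell+h$ clients, all of which always guess $u$. A team is \emph{at level $t$} if its members have completed Part (ii) of phase $t$, where level $0$ is the start. It can then send $(\ell+h)g^t$ messages. Having done so, it needs to hear $\ell+h^{t+1}\leq(\ell+h)g^t$ messages to reach level $t+1$, since all its members can receive simultaneously.

Let the first team perform its initial sends without receivers. Assume now that both teams are at level $t$, and that only the first has performed its sends. The sends of the second team take the first to level $t+1$. The new sends of the first team then take the second to level $t+1$. Internal moves are inserted as needed, and surplus messages are ignored. Repeating this gives an infinite computation.

In the second alternative, $G_t\leq2^{-t}H_t$ for all guesses. Suppose that there is an initialized infinite computation with $k$ clients. Every infinite run of a client receives infinitely often, so $a$ is sent infinitely often. Fix $j$ with $2^j>k$. Let $K$ be the total number of sends of $a$ that clients perform before their $j$-th phase. This number is finite. In a prefix with $N$ sends of $a$, each client has received at most $N$ messages. Since Part (ii) precedes Part (iii), it has sent $a$ at most $2^{-j}N$ times in phases $t\geq j$. Hence $N\leq K+k2^{-j}N$, which fails for large $N$.
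\qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal21}
A.~R. Balasubramanian.
Parameterized verification of coverability in infinite state broadcast networks.
\emph{Information and Computation}, 278, 2021. arXiv:2304.13065.

\bibitem{BPW19}
A.~Bernstein, M.~Probst, and C.~Wulff-Nilsen.
Decremental strongly-connected components and single-source reachability in near-linear time.
In \emph{STOC}, 2019. arXiv:1901.03615.

\bibitem{BBM21}
N.~Bertrand, P.~Bouyer, and A.~Majumdar.
Reconfiguration and message losses in parameterized broadcast networks.
\emph{Logical Methods in Computer Science}, 17(1), 2021.

\bibitem{BEM97}
A.~Bouajjani, J.~Esparza, and O.~Maler.
Reachability analysis of pushdown automata: Application to model-checking.
In \emph{CONCUR}, 1997.

\bibitem{BCK24}
J.~van~den Brand, L.~Chen, R.~Kyng, Y.~P. Liu, S.~Meierhans, M.~Probst Gutenberg, and S.~Sachdeva.
Almost-linear time algorithms for decremental graphs: Min-cost flow and more via duality.
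In \emph{FOCS}, 2024. arXiv:2407.10830.

\bibitem{CDHS19}
K.~Chatterjee, W.~Dvo\v{r}\'ak, M.~Henzinger, and A.~Svozil.
Near-linear time algorithms for Streett objectives in graphs and MDPs.
In \emph{CONCUR}, 2019.

\bibitem{CMS19b}
P.~Chini, R.~Meyer, and P.~Saivasan.
Complexity of liveness in parameterized systems.
In \emph{FSTTCS}, 2019. arXiv:1909.12004.

\bibitem{CMS19}
P.~Chini, R.~Meyer, and P.~Saivasan.
Liveness in broadcast networks.
In \emph{NETYS}, 2019. Extended version: arXiv:1904.00833.

\bibitem{CL89}
A.~Condon and R.~J. Lipton.
On the complexity of space bounded interactive proofs.
In \emph{FOCS}, 1989.

\bibitem{DSTZ12}
G.~Delzanno, A.~Sangnier, R.~Traverso, and G.~Zavattaro.
On the complexity of parameterized reachability in reconfigurable broadcast networks.
In \emph{FSTTCS}, 2012.

\bibitem{DSZ10}
G.~Delzanno, A.~Sangnier, and G.~Zavattaro.
Parameterized verification of ad hoc networks.
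In \emph{CONCUR}, 2010.

\bibitem{DEGM15}
A.~Durand-Gasselin, J.~Esparza, P.~Ganty, and R.~Majumdar.
Model checking parameterized asynchronous shared-memory systems.
In \emph{CAV}, 2015.

\bibitem{FMW17}
M.~Fortin, A.~Muscholl, and I.~Walukiewicz.
Model-checking linear-time properties of parametrized asynchronous shared-memory pushdown systems.
In \emph{CAV}, 2017.

\bibitem{LMW15}
S.~La~Torre, A.~Muscholl, and I.~Walukiewicz.
Safety of parametrized asynchronous shared-memory systems is almost always decidable.
In \emph{CONCUR}, 2015.

\bibitem{MHC03}
O.~Madani, S.~Hanks, and A.~Condon.
On the undecidability of probabilistic planning and related stochastic optimization problems.
\emph{Artificial Intelligence}, 147:5--34, 2003.

\bibitem{MTZ21}
R.~Majumdar, R.~S. Thinniyam, and G.~Zetzsche.
General decidability results for asynchronous shared-memory programs: Higher-order and beyond.
In \emph{TACAS}, 2021.

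\bibitem{Mas76}
A.~N. Maslov.
Multilevel stack automata.
\emph{Problems of Information Transmission}, 12, 1976.

\bibitem{Rot24}
G.~Rote.
Probabilistic finite automaton emptiness is undecidable.
arXiv:2405.03035, 2024.

\end{thebibliography}
\end{document}
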